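\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\al{\alpha}
\def\be{\beta}
\def\de{\delta}
\def\la{\lambda}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}

\begin{document}
\title[Sign changes and Al-Salam--Chihara polynomials]
{Sign changes of eigenvectors and \\ symmetric Al-Salam--Chihara polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a base larger than one, the symmetric Al-Salam--Chihara polynomials
give eigenvectors of a compact Jacobi operator on $\ell^2(\Z)$.
Christiansen and Koelink diagonalized this operator by calculating its
resolvent, and so completed the polynomials to an orthogonal basis of a
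weighted $\ell^2$-space. We give a short proof of their results. An
eigenvector with a positive eigenvalue changes sign only finitely often,
and therefore it cannot be orthogonal to all polynomials. A symmetry
takes care of the negative eigenvalues, and the limit of a $2\times2$
transfer matrix shows that the kernel is trivial. The squared norms and
the $N$-extremal measures for the $q^{-1}$-Hermite polynomials are
recovered as well.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The polynomials of Al-Salam and Chihara \cite{AlSaC} are the
Askey--Wilson polynomials with two of the four parameters equal to zero,
see \cite[\S 14.8]{KoekLS}. For a base larger than one, Askey and Ismail
\cite{AskeI} decided when their moment problem is indeterminate. This
happens for the symmetric subfamily, which depends on one parameter
$\be\geq0$. At $\be=0$ one has the continuous $q^{-1}$-Hermite
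polynomials, whose $N$-extremal measures were found by Ismail and Masson
\cite{IsmaM}. For $\be>0$, discrete orthogonality measures
$\la_\al^{(\be)}$ were constructed by Christiansen and Ismail
\cite{ChriI}. A solution of another type is due to Groenevelt
\cite{Groe}.

Christiansen and Koelink \cite{ChriK} realized the difference operator
for the symmetric polynomials as a compact self-adjoint operator $L$ on
$\ell^2(\Z)$. Their main results are the spectrum of $L$ and an explicit
orthogonal basis of $L^2(\la_\al^{(\be)})$, see
\cite[Thms.~3.6, 3.9]{ChriK}. The case $\be=0$ has recently been applied
to the $q$-Krawtchouk ensemble by Nikitin \cite{Niki}. Two sequences of
eigenvectors can be written down at once, and the difficulty is to show
that there are no others. In \cite{ChriK} this is done by solving the
eigenvalue equation for a general spectral parameter in terms of
${}_2\varphi_1$-series, continuing the solutions analytically, and
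evaluating the Wronskian that occurs in the resolvent. The idea of the
present paper is that it is enough to look at the signs of the entries
of an eigenvector. We then need no further solutions of the eigenvalue
equation, and no summation or transformation formula.

Section \ref{sec:pols} contains the recurrence relation and the
difference equation for the polynomials. The proof is given in Section
\ref{sec:spectral}. We keep the operator and its symmetry from
\cite{ChriK}, and we replace the analysis of the resolvent by Lemmas
\ref{lem:positive} and \ref{lem:kernel}. The first lemma joins two
classical ideas: non-oscillation of solutions beyond the essential
spectrum, which is part of Sturm theory, see Teschl \cite{Tesc}, and
testing against a polynomial with prescribed signs, as in the usual proof
that orthogonal polynomials have real zeros \cite[\S 3.3]{Szeg}. The
second lemma is an easy case of the Poincar\'e--Perron theory, see
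\cite[Ch.~8]{Elay}. Both lemmas are proved from scratch. Together with
the fact that a compact self-adjoint operator on a non-zero Hilbert space
has an eigenvector, they give Theorems \ref{thm:spectrum} and
\ref{thm:basis}, which are the theorems of \cite{ChriK} for all
$\be\geq0$. In Section \ref{sec:further}, which is not needed for these
theorems, we deduce the result of Ismail and Masson and evaluate the
norms.

\section{Symmetric Al-Salam--Chihara polynomials}\label{sec:pols}

Throughout, $0<q<1$ and $\be\geq0$, and the polynomials are taken in base
$q^{-1}$. As in \cite{GaspR}, we write
$(a;q)_n=\prod_{j=0}^{n-1}(1-aq^j)$, allowing $n=\infty$, and
$(a,b;q)_n=(a;q)_n(b;q)_n$. The symmetric Al-Salam--Chihara polynomials
$h_n(x)=h_n^{(\be)}(x|q)$ are defined by $h_{-1}=0$, $h_0=1$ and
\begin{equation}\label{eq:rec}
2x\,h_n(x)=h_{n+1}(x)+c_nh_{n-1}(x),\qquad
c_n=q^{-n}(1-q^n)(1+\be q^{1-n}).
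\end{equation}
So $h_n$ is a real polynomial of degree $n$. The function
$H_n(u)=h_n\bigl(\frac12(u^{-1}-u)\bigr)$ satisfies
\begin{equation}\label{eq:diff}
q^nH_n(u)=A(u)H_n(u/q)+\bigl(1-A(u)-A(1/u)\bigr)H_n(u)+A(1/u)H_n(qu),
\end{equation}
where
\[
A(u)=\frac{1+\be u^2}{(1+u^2)(1+u^2/q)}.
\]
This is the standard difference equation of \cite[\S 14.8]{KoekLS}, in
base $q^{-1}$ and with $a=-b=\sqrt\be$, $e^{i\theta}=iu$.

\begin{remark}
A reader who wants to check \eqref{eq:diff} can use the formal power
series $G(t,u)=\sum_nH_n(u)q^{\binom n2}t^n/(q;q)_n$. The recurrence
\eqref{eq:rec} says that $(1+\be t^2)G(t,u)=(1+t/u)(1-tu)G(qt,u)$, so
$G(t,u)=(-t/u,tu;q)_\infty/(-\be t^2;q^2)_\infty$. After cancelling
$G(qt,u)/(1+\be t^2)$, the generating function of \eqref{eq:diff} is the
identity
\[
1+\be t^2=(1+t/u)(1-tu)-\frac{t(1-tu)(1+\be u^2)}{u(1+u^2)}
+\frac{t(u+t)(\be+u^2)}{1+u^2}.
\]
\end{remark}

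\section{Spectral decomposition by means of sign changes}
\label{sec:spectral}

We first introduce the operator and the eigenvectors that come from
\eqref{eq:diff}. Then we show that they are complete, and finally we
state the result in terms of the orthogonality measure.

\subsection{The difference operator}

Fix $\al>0$; for $\al<0$ see Remark \ref{rmk:negative}. For $l\in\Z$ put
\[
u_l=\al q^l,\qquad x_l=\tfrac12(u_l^{-1}-u_l),\qquad
A_l=A(u_l),\qquad B_l=A(1/u_l).
\]
The points $x_l$ increase strictly with $l$. The operator $L=L(\al,\be)$
on $\ell^2(\Z)$ is
\begin{equation}\label{eq:L}
(Lf)_l=a_lf_{l+1}+b_lf_l+a_{l-1}f_{l-1},
\end{equation}
with
\begin{equation}\label{eq:ab}
\begin{split}
a_l&=\sqrt{A_{l+1}B_l}=\frac{\sqrt q\,u_l}{1+qu_l^2}
\sqrt{\frac{(\be+u_l^2)(1+\be q^2u_l^2)}{(1+u_l^2)(1+q^2u_l^2)}},\\
b_l&=1-A_l-B_l=\frac{(1+q)(1-\be q)u_l^2}{(q+u_l^2)(1+qu_l^2)}.
\end{split}
\end{equation}
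The coefficients are real and tend to $0$ as $|l|\to\infty$, so $L$ is
compact and self-adjoint. Since $a_l>0$, a solution of $Lf=zf$ with two
consecutive zero entries vanishes identically.

For $\be>0$ let $\be'=1/(\be q^2)$. Replacing $\be$ by $\be'$ in
\eqref{eq:ab} divides $a_l$ by $\be q$ and $b_l$ by $-\be q$. In terms of
the unitary involution $(Uf)_l=(-1)^lf_l$ this means
\begin{equation}\label{eq:sym}
L(\al,\be)=-\be q\;U\,L(\al,\be')\,U.
\end{equation}

\subsection{Polynomial eigenvectors}

Consider the positive weights
\begin{equation}\label{eq:w}
w_l=w_l^{(\be)}=\al^{4l}q^{l(2l-1)}(1+u_l^2)\,
(-\be q^2u_l^2,-\be q^2/u_l^2;q^2)_\infty .
\end{equation}
They satisfy
\begin{equation}\label{eq:ratio}
\frac{w_{l+1}}{w_l}
=qu_l^2\,\frac{(\be+u_l^2)(1+q^2u_l^2)}{(1+u_l^2)(1+\be q^2u_l^2)}
=\frac{B_l}{A_{l+1}}.
\end{equation}
This ratio tends to $0$ as $l\to\infty$ and to $\infty$ as $l\to-\infty$,
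so $w_l$ decays faster than any exponential in both directions. Hence
\[
\psi_n=\psi_n^{(\be)}=\bigl\{\sqrt{w_l}\,h_n(x_l)\bigr\}_{l\in\Z},
\qquad n\geq0,
\]
are non-zero elements of $\ell^2(\Z)$. By \eqref{eq:ratio} we have
$a_l\sqrt{w_{l+1}/w_l}=B_l$ and $a_{l-1}\sqrt{w_{l-1}/w_l}=A_l$. So
\eqref{eq:diff} at $u=u_l$ is the first of the relations
\begin{equation}\label{eq:eigen}
L\psi_n=q^n\psi_n,\qquad L\chi_n=-\be q^{n+1}\chi_n .
\end{equation}
In the second one $\be>0$ and $\chi_n=U\psi_n^{(\be')}$, and it follows
from the first by \eqref{eq:sym}.

\subsection{Completeness of the eigenvectors}

The following lemma is the heart of the proof.

\begin{lemma}\label{lem:positive}
Let $f\in\ell^2(\Z)$ satisfy $Lf=zf$ with $z>0$. If $f$ is orthogonal to
every $\psi_n$, then $f=0$.
\end{lemma}

\begin{proof}
Taking real and imaginary parts, we may assume that $f$ is real. Choose
$N\geq1$ such that $a_l+b_l+a_{l-1}<z$ for $|l|>N$.

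We claim that $f$ does not change sign on $l\geq N$. We may suppose that
$f_N\geq0$. If $\{f_l\}_{l\geq N}$ had a negative entry, then, as
$f_l\to0$, it would attain a negative minimum at some $k>N$. This gives
the contradiction
\[
zf_k=a_kf_{k+1}+b_kf_k+a_{k-1}f_{k-1}\geq(a_k+b_k+a_{k-1})f_k>zf_k .
\]
In the same way, $f$ does not change sign on $l\leq-N$.

Let $r(x)=\prod_{|j|<N}(x-x_j)$. The polynomials $\pm r(x)$ and
$\pm(x-x_0)r(x)$ vanish at $x_l$ precisely for $|l|<N$, and they realize
all four choices of a constant sign on $\{x_l\}_{l\geq N}$ and a constant
sign on $\{x_l\}_{l\leq-N}$. So one of them, say $p$, satisfies
$p(x_l)f_l\geq0$ for all $l$. As $p$ is a linear combination of the
$h_n$, the hypothesis gives
\[
\sum_{l\in\Z}\sqrt{w_l}\,p(x_l)f_l=0 .
\]
Every term must then be zero. Hence $f_l=0$ for $|l|\geq N$, and so
$f=0$.
\end{proof}

\begin{lemma}\label{lem:kernel}
If $f\in\ell^2(\Z)$ and $Lf=0$, then $f=0$.
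\end{lemma}

\begin{proof}
With $F_l=(f_l,f_{l+1})^{t}$ the equation reads
\[
F_{l-1}=T_lF_l,\qquad
T_l=\begin{pmatrix}-b_l/a_{l-1}&-a_l/a_{l-1}\\1&0\end{pmatrix}.
\]
Let $l\to\infty$, so that $u_l\to0$. By \eqref{eq:ab} we have
$a_l\sim\sqrt{q\be}\,u_l$ and $b_l=\mathcal O(u_l^2)$ if $\be>0$, whereas
$a_l\sim\sqrt q\,u_l^2$ and $b_l\sim(1+q)u_l^2/q$ if $\be=0$. Thus $T_l$
converges to
\[
T=\begin{pmatrix}0&-q\\1&0\end{pmatrix}\quad(\be>0),\qquad
T=\begin{pmatrix}-(1+q)\sqrt q&-q^2\\1&0\end{pmatrix}\quad(\be=0).
\]
The eigenvalues of $T$ are $\pm i\sqrt q$ in the first case and
$-q^{1/2}$, $-q^{3/2}$ in the second. Give $\C^2$ the maximum norm with
respect to a basis of eigenvectors of $T$. Then $\|T\|=\sqrt q<1$, so
there is an $N$ with $\|T_l\|\leq1$ for $l>N$. It follows that
$\|F_N\|\leq\|F_l\|$ for all $l>N$. Since $F_l\to0$, we get $F_N=0$ and
hence $f=0$.
\end{proof}

\begin{thm}\label{thm:spectrum}
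The vectors $\psi_n$, $n\geq0$, together with the vectors $\chi_n$,
$n\geq0$, in case $\be>0$, are an orthogonal basis of $\ell^2(\Z)$. In
particular,
\[
\sigma(L)=\{-\be q^{n+1}\mid n\geq0\}\cup\{0\}\cup\{q^n\mid n\geq0\},
\]
the non-zero points of the spectrum are simple eigenvalues, and $0$ is
not an eigenvalue.
\end{thm}

\begin{proof}
By \eqref{eq:eigen} the vectors belong to distinct eigenvalues, so they
are orthogonal. The orthocomplement of their span is invariant under the
compact self-adjoint operator $L$. If it is non-zero, it therefore
contains an $f\neq0$ with $Lf=zf$, $z\in\R$. Lemmas \ref{lem:positive}
and \ref{lem:kernel} show that $z<0$.

Let $\be>0$. By \eqref{eq:sym}, $Uf$ is an eigenvector of $L(\al,\be')$
for the positive eigenvalue $-z/(\be q)$, and it is orthogonal to every
$\psi_n^{(\be')}=U\chi_n$. This contradicts Lemma \ref{lem:positive} for
the parameter $\be'$. So the vectors are complete if $\be>0$.

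As a consequence, $\langle L(\al,\be)g,g\rangle\geq-\be q\|g\|^2$ for
$\be>0$. Letting $\be\downarrow0$ for finitely supported $g$, we find
that $L(\al,0)\geq0$. So $z<0$ is impossible for $\be=0$ as well.

The remaining statements follow since $L$ is diagonal in this basis.
\end{proof}

\subsection{An orthogonal basis for the weighted space}

Let $Z(\be)=\sum_lw_l^{(\be)}$, and let $\la_\al^{(\be)}$ be the
probability measure with mass $w_l/Z(\be)$ at $x_l$. This is the measure
of \cite{ChriI}, \cite{ChriK}. For $\be>0$ the weights are written there
as
\[
\frac{w_l}{(-\al^2\be q^2,-\be q^2/\al^2;q^2)_\infty}
=\frac{(-\al^2/\be;q^2)_l}{(-\al^2\be q^2;q^2)_l}\,
\al^{2l}\be^l(1+\al^2q^{2l})\,q^{l^2}.
\]

\begin{thm}\label{thm:basis}
For $\be=0$ the polynomials $h_n^{(0)}(x|q)$, $n\geq0$, are an orthogonal
basis of $L^2(\la_\al^{(0)})$. For $\be>0$ define
\[
\Phi^{(\be)}(\sinh y|q)=
\frac{(-e^{-2y}/\be;q^2)_\infty}{(-\be q^2e^{-2y};q^2)_\infty}\,
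e^{-\kappa y},\qquad \kappa=\frac{i\pi-\log\be}{\log q}-1,\quad y\in\R.
\]
Then the functions $h_n^{(\be)}(x|q)$ and
$\Phi^{(\be)}(x|q)\,h_n^{(1/\be q^2)}(x|q)$, $n\geq0$, are an orthogonal
basis of $L^2(\la_\al^{(\be)})$. Thus the polynomials are dense in
$L^2(\la_\al^{(\be)})$ precisely when $\be=0$.
\end{thm}

\begin{proof}
The map $g\mapsto\{\sqrt{w_l}\,g(x_l)\}_{l\in\Z}$ is a constant multiple
of a unitary map from $L^2(\la_\al^{(\be)})$ onto $\ell^2(\Z)$, and it
sends $h_n^{(\be)}$ to $\psi_n$. Now let $\be>0$. We have $x_l=\sinh y$
for $e^{-y}=u_l$, and $q^\kappa=-1/(\be q)$. Using this and
\eqref{eq:ratio}, we see that both of the non-vanishing sequences
\[
\Phi^{(\be)}(x_l|q)\qquad\text{and}\qquad
(-1)^l\sqrt{w_l^{(\be')}/w_l^{(\be)}}
\]
are multiplied by $-(1+\be q^2u_l^2)/\bigl(q(\be+u_l^2)\bigr)$ when $l$
is replaced by $l+1$. So they are proportional, and the map sends
$\Phi^{(\be)}h_n^{(\be')}$ to a non-zero multiple of $\chi_n$. Now apply
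Theorem \ref{thm:spectrum}.
\end{proof}

\begin{remark}\label{rmk:negative}
For $\al<0$ we use \eqref{eq:w} and the explicit expressions in
\eqref{eq:ab} as definitions. Then $L(\al,\be)=UL(-\al,\be)U$. Moreover,
$x_l(\al)=x_{-l}(-1/\al)$ and $w_l(\al)=\al^2w_{-l}(-1/\al)$, so that
$\la_\al^{(\be)}=\la_{-1/\al}^{(\be)}$. Hence the description of the
spectrum and Theorem \ref{thm:basis} hold for every real $\al\neq0$.
\end{remark}

\section{Special cases and further results}\label{sec:further}

\subsection*{The $N$-extremal measures}

The measures $\la_\al^{(\be)}$, $\al\in(q,1]$, all have the $h_n$ as
orthogonal polynomials, and their supports form a partition of $\R$. So
they are distinct solutions of one indeterminate moment problem. We use
two standard facts on such problems, see \cite[Chs.~2, 3]{Akhi}. A
solution $\mu$ is $N$-extremal exactly when the polynomials are dense in
$L^2(\mu)$. The $N$-extremal solutions are discrete, and every real
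number is a mass point of exactly one of them. Theorem \ref{thm:basis}
therefore gives the following result, see \cite{IsmaM} and
\cite[Cors.~3.10, 4.1]{ChriK}.

\begin{cor}
For $\be=0$ the $N$-extremal solutions are precisely the measures
$\la_\al^{(0)}$, $\al\in(q,1]$. For $\be>0$ none of the measures
$\la_\al^{(\be)}$ is $N$-extremal.
\end{cor}

\subsection*{The squared norms}

The constants in the orthogonality relations were obtained in
\cite{ChriI} from Bailey's ${}_6\psi_6$-sum, and in \cite{ChriK} from the
residues of the resolvent. Once orthogonality is known, Jacobi's triple
product \cite[\S 1.6]{GaspR},
\[
\sum_{k\in\Z}q^{\binom k2}t^k=(-t,-q/t,q;q)_\infty,\qquad t\neq0,
\]
is sufficient.

\begin{prop}
For $\be\geq0$ and $n,m\geq0$,
\[
\sum_{l\in\Z}w_l\,h_n(x_l)h_m(x_l)=\de_{n,m}\,
(-\al^2,-q/\al^2,-\be q,q;q)_\infty\,
\frac{(q;q)_n}{q^{n^2}}\prod_{j=0}^{n-1}(\be+q^j).
\]
\end{prop}

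\begin{proof}
Orthogonality and \eqref{eq:rec} give
$\int h_n^2\,d\la_\al^{(\be)}=c_1\cdots c_n
=q^{-n^2}(q;q)_n\prod_{j<n}(\be+q^j)$, so it remains to find $Z(\be)$.
Since $h_1(x)=2x$, we have
\[
w_l^{(\be/q^2)}=(1+\be u_l^2)(1+\be/u_l^2)\,w_l^{(\be)}
=\bigl((1+\be)^2+\be h_1(x_l)^2\bigr)w_l^{(\be)}.
\]
Summing over $l$ yields
\[
Z(\be/q^2)=\bigl((1+\be)^2+\be c_1\bigr)Z(\be)=(1+\be/q)(1+\be)Z(\be).
\]
Iteration and dominated convergence lead to
$Z(\be)=(-\be q;q)_\infty Z(0)$. Finally, $w_l^{(0)}$ is the sum of the
terms $k=2l$ and $k=2l+1$ of the triple product series with $t=\al^2$, so
$Z(0)=(-\al^2,-q/\al^2,q;q)_\infty$.
\end{proof}

\end{document}
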